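\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Extended states inside the multifractal phase of the generalized SSH model and their critical behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized SSH model with an unbounded quasiperiodic potential and incommensurate hopping zeros. Two extended states were recently found at the boundary of its multifractal phase. We show that an infinite hierarchy of exact extended states lies strictly inside that phase. These states occur for a dense set of disorder strengths, and they come arbitrarily close, in energy and couplings, to every point of the multifractal spectrum. For Diophantine frequencies we prove that the hierarchy and the two known states are all the Bloch states, under a mild regularity condition on the envelope. For algebraic parameters only the two known states exist. We also quantify the anomalous critical behavior. For the golden mean and almost every coupling ratio, the integrated density of states has exponent $1/2$ on both sides of each extended state. Every eigenstate within $L^{-\zeta}$ of its energy, $0<\zeta<2$, has fractal dimension at least $\zeta/2$ as the size $L$ grows. Hence a diverging number of eigenstates have dimension tending to one, under open as well as periodic boundary conditions.
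\end{abstract}

\maketitle

\section{Introduction}

Anderson showed in 1958 that disorder can localize a quantum particle~\cite{Anderson}. According to scaling theory, uncorrelated potential disorder produces a mobility edge between extended and localized states only above two dimensions~\cite{Abrahams}. Quasiperiodic chains escape this restriction. The Aubry-Andr\'e (AA) model has a transition in one dimension~\cite{AA}, and its generalizations have exact mobility edges~\cite{GPD}.

Such chains can also support a multifractal phase. It is usually induced by an unbounded potential (UP)~\cite{Liu,ZhangZhang} or by incommensurately distributed zeros (IDZs) of the hopping~\cite{Zhou}. Both nearly cut the chain into finite pieces and so remove the absolutely continuous spectrum~\cite{SimonSpencer}. An extended phase can be restored by making the singularities of the potential and the hopping cancel~\cite{Zhang2025,Chen}.

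Zhang~\cite{Zhang2026} recently found extended states in a generalized Su-Schrieffer-Heeger (SSH) model where the singularities do not cancel. Two band edge states of the clean chain vanish under the disorder term and therefore survive both UP and IDZs. They sit on the mobility edges of the multifractal phase. Nearby states were seen numerically to cross over from extended to multifractal behavior, and a perturbative explanation was proposed. That work leaves open whether there are other extended states, and what laws govern the crossover.

Our main findings are the following. {\it Exact extended states occur throughout the interior of the multifractal phase, and the extended states of Bloch form can be listed completely. Around each of them, at energy $E_*$, the crossover is governed for typical couplings by the length $|E-E_*|^{-1/2}$.}

Several ideas come from earlier work. Terminating series are the standard source of exact solutions of difference equations such as the $q$-Heun equation~\cite{WZ,Takemura}. Finitely supported eigenvectors between two hopping zeros appear in the extended Harper model~\cite{AJM}. Our states arise from this mechanism in momentum space. What we add is that they are realized densely in the multifractal phase, and that no other Bloch states exist. The latter proof adapts the duality and Wronskian argument of Puig~\cite{Puig}, using a singular second solution built from the IDZs. The expansion around an exceptional energy follows the treatment of random dimer and polymer models~\cite{Dunlap,JSS}.

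Section~\ref{S2} defines the model and the observables. Section~\ref{S3} classifies the extended states and proves their abundance. Section~\ref{S4} treats the critical behavior, and Section~\ref{S5} concludes.

\section{Model and key observables}\label{S2}

Let $\alpha$ be irrational, $\omega=2\pi\alpha$ and $x_j=j\omega$. As in Ref.~\cite{Zhang2026}, the global phase is zero. The Hamiltonian $H$ acts on the amplitudes $(a_j,b_j)$ of cell $j\in\mathbb Z$, with eigenvalue equations
\begin{equation}\label{model}
Ea_j=V_ja_j+t_jb_j+Jb_{j-1},\qquad Eb_j=V_jb_j+t_ja_j+Ja_{j+1},
\end{equation}
where $V_j=\lambda/\cos x_j$ and $t_j=t+V_j$. Every second hopping equals $J$, so $H$ is essentially self-adjoint on finitely supported vectors by Carleman's criterion. We take $J>0$ and $0<\lambda\le t$, the regime with both UP and IDZs. Put
\begin{equation}
g(x)=\lambda+t\cos x,\qquad \kappa=E^2-t^2-J^2,\qquad \Delta=(E+t)^2-J^2 .
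\end{equation}
Since $t_j=g(x_j)/\cos x_j$, the IDZs come from the zeros $\pm x_*$ of $g$. The multifractal phase of Ref.~\cite{Zhang2026} is the part of the spectrum in the window
\begin{equation}
\Omega=\{E:|\kappa|\le2tJ\}=\{E:|t-J|\le|E|\le t+J\}.
\end{equation}
(This is Eq.~(16) there, with the radicand read as $\kappa^2-4J^2t^2$.) We keep this name, but no proof below assumes multifractality.

Let $\|\cdot\|_{\mathbb Z}$ be the distance to the integers. The frequency is \emph{Diophantine} if $\|n\alpha\|_{\mathbb Z}\ge c\,n^{-\rho}$ for some $c>0$, $\rho\ge1$ and all $n\ge1$. It is of \emph{bounded type} if one can take $\rho=1$, as for the golden mean. The ratio $\lambda/t$ is \emph{resonant} if $2x_*\in\omega\mathbb Z+2\pi\mathbb Z$. This happens only for the countably many values $\lambda/t=|\cos\pi\alpha m|$, $m=0,1,2,\dots$

Let $W^s$ be the Sobolev space of $2\pi$-periodic $F$ with $\sum_n(1+|n|)^{2s}|\hat F_n|^2<\infty$. A \emph{Bloch state} is a nonzero solution of Eq.~\eqref{model} of the form
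\begin{equation}
(a_j,b_j)=e^{ikj}\big(a(x_j),b(x_j)\big),\qquad k\in\mathbb R,\quad a,b\in W^s .
\end{equation}
We require $s>\rho$, or $s>\rho+1$ for resonant ratios. This includes the usual extended states of quasiperiodic chains, whose envelopes are analytic.

For finite systems, $H_N$ denotes the chain of cells $1,\dots,N$, with $L=2N$ sites and open or periodic boundary conditions. The finite-size fractal dimensions of a normalized eigenvector $\phi$ are, for $q>1$,
\begin{equation}\label{Gamma}
\Gamma_q=-\frac{\ln\sum_n|\phi_n|^{2q}}{(q-1)\ln L}\ \ge\ -\frac{\ln\|\phi\|_\infty^2}{\ln L}.
\end{equation}
Given an energy $E_*$, we write $n_\pm(\varepsilon)$ for the number of eigenvalues $E$ of $H_N$ with $0<\pm(E-E_*)<\varepsilon$.

\section{The analytical results}\label{S3}

For an integer $M\ge2$ and $\sigma=\pm1$, let $A_M$ be the symmetric tridiagonal matrix of size $M-1$ with off-diagonal entries $1$ and diagonal entries $\lambda v_1,\dots,\lambda v_{M-1}$, where
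\begin{equation}\label{vl}
v_l=\frac{\sigma(E+t)+J\cos[\pi\alpha(M-2l)]}{tJ\sin(\pi\alpha l)\sin[\pi\alpha(M-l)]}.
\end{equation}

\begin{theorem}\label{T1}
Let $\alpha$ be Diophantine and $0<\lambda\le t$. Up to constant factors, the Bloch states of $H$ are exactly the following.

(i) The two band edge states $a_j=-b_j=\sigma^j$, with $E=-t-\sigma J$ and $\sigma=\pm1$.

(ii) One inner state for each $M\ge3$, $\sigma=\pm1$ and real $E$ such that
\begin{equation}\label{cond}
E^2=t^2+J^2+2\sigma tJ\cos\pi\alpha M,\qquad \det A_M=0 .
\end{equation}
If $\beta$ spans the kernel of $A_M$, this state is given by
\begin{gather}
u_j=\sigma^j\sum_{l=1}^{M-1}\beta_l\,e^{i\pi\alpha(2l-M)j},\qquad I_j=g(x_j)u_j,\label{state}\\
\Delta\,a_j=(E+t)I_j+JI_{j-1},\qquad \Delta\,b_j=(E+t)I_j+JI_{j+1}.\label{amp}
\end{gather}
The listed states solve Eq.~\eqref{model} for every irrational $\alpha$.
\end{theorem}

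The states in (i) are those of Ref.~\cite{Zhang2026}. The states in (ii) are finite sums of plane waves, so $\Gamma_q\to1$ for all $q$. Their energies are strictly inside $\Omega$, because $|\cos\pi\alpha M|<1$.

For $M=3$ the determinant condition reads
\begin{equation}\label{M3}
\lambda=\frac{tJ\,|\sin\pi\alpha\,\sin2\pi\alpha|}{|\sigma(E+t)+J\cos\pi\alpha|}.
\end{equation}
Take $\alpha=(\sqrt5-1)/2$, $J=1$, $t=3$ and $\sigma=1$. Then $u_j=\sin\pi\alpha j$ gives an extended state at $\lambda\approx1.471$ and $E\approx-3.922$, between the mobility edges $-4$ and $-2$. For $M=4$ there is a state that needs no tuning of $\lambda$. If $2\sigma t(\cos\omega-\cos2\omega)=J\sin^2\omega$, then $E=-t-\sigma J\cos\omega$ satisfies Eq.~\eqref{cond} with $v_1=v_3=0$, and $u_j=\sigma^j\sin x_j$ works for every $\lambda$.

The next statement explains why inner states were absent for the parameters used in Ref.~\cite{Zhang2026}, namely the golden mean with $(J,t,\lambda)=(1,3,2)$.

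\begin{corollary}\label{C1}
If $\alpha$, $t/J$ and $\lambda/J$ are algebraic, the two band edge states are the only Bloch states.
\end{corollary}

Nevertheless, an arbitrarily small change of the parameters produces inner states.

\begin{theorem}\label{T2}
Let $\alpha$ be irrational and fix $J$.

(a) For every $t>0$, the values of $\lambda$ with an inner state are dense in $(0,t)$. More precisely, let $M\to\infty$ and $E\to-t\pm J$ along solutions of the first equation in \eqref{cond}. Then each interval $[\lambda_1,\lambda_2]\subset(0,t)$ contains at least
\[
\frac M\pi\Big(\arcsin\frac{\lambda_2}t-\arcsin\frac{\lambda_1}t\Big)-o(M)
\]
distinct roots of $\det A_M$.

(b) Let $0<\lambda<t$, and let $E\in\Omega$ belong to the spectrum of $H$. Then $(E,t,\lambda)$ is a limit of triples $(E',t',\lambda')$ that carry inner states.
\end{theorem}

We now derive these results. Put $u_j=(a_j+b_j)/\cos x_j$ and $I_j=t_j(a_j+b_j)=g(x_j)u_j$. Equation~\eqref{model} becomes
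\begin{equation}\label{first}
(E+t)a_j-Jb_{j-1}=I_j,\qquad (E+t)b_j-Ja_{j+1}=I_j .
\end{equation}
This implies Eq.~\eqref{amp}, and is equivalent to it when $\Delta\ne0$. Insert Eq.~\eqref{amp} into $t(a_j+b_j)=I_j-\lambda u_j$ and use $\Delta-2t(E+t)=\kappa$. For $\Delta\neq0$ the model is then equivalent to
\begin{equation}\label{red}
I=gu,\qquad \mathcal DI=\lambda\Delta\,u,\qquad (\mathcal DI)_j=\kappa I_j-tJ(I_{j+1}+I_{j-1}).
\end{equation}
Eliminating $u$ gives $KI=0$, where $K=g\mathcal D-\lambda\Delta$. This is the unbounded generalized AA chain of Refs.~\cite{Liu,ZhangZhang} with an energy-dependent coupling. Reductions of this kind are used in Refs.~\cite{Zhang2025,Hu}.

For a Bloch state, the envelope $I(x)$ lies in $W^s$ by Eq.~\eqref{first}, and so does $u=[I-t(a+b)]/\lambda$. By continuity the equations hold for all $x$, with
\[
(\mathcal DI)(x)=\kappa I(x)-tJ\big[e^{ik}I(x+\omega)+e^{-ik}I(x-\omega)\big].
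\]
In particular $I(\pm x_*)=0$. With $k_n=k+n\omega$ and $D_n=\kappa-2tJ\cos k_n$, the Fourier transform of Eq.~\eqref{red} is
\begin{equation}\label{dual}
D_n\Big[\lambda\hat u_n+\frac t2(\hat u_{n-1}+\hat u_{n+1})\Big]=\lambda\Delta\,\hat u_n .
\end{equation}
The IDZs have two consequences for this recurrence.

\begin{lemma}\label{L1}
Let $\Delta\ne0$, and let $u\in W^s$ be a nonzero solution of Eq.~\eqref{dual}. Then $D_n=0$ for some $n$.
\end{lemma}

\begin{proof}
We first construct $\tilde I\in W^{-s}$ with $K\tilde I=0$ that is not a multiple of $I$. Let $\mu=\delta_{x_*}-\delta_{-x_*}$ for a nonresonant ratio. For a resonant ratio, write the zeros of $g$ as $p$ and $p+m\omega$ with $m\ge0$, and let $\mu=\delta'_p$. In both cases $\hat\mu_0=0$. Define a distribution $G$ by $\hat G_0=0$ and $\hat G_n=\hat\mu_n/(e^{in\omega}-1)$, so that
\begin{equation}\label{cohom}
G(x+\omega)-G(x)=\mu(x).
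\end{equation}
The points $n\alpha$ with $|n|\le R$ are $cR^{-\rho}$-separated modulo one, so $\sum_{n=1}^R\|n\alpha\|_{\mathbb Z}^{-2}\le CR^{2\rho}$. Summing over dyadic ranges gives $G\in W^{-s}$ under our assumptions on $s$. Since $W^s$ is an algebra, it multiplies its dual $W^{-s}$ into itself. Hence $GI\in W^{-s}$, and $KI=0$ gives
\begin{equation}\label{comm}
K(GI)=-tJ\,g(x)\big[e^{ik}\mu(x)I(x+\omega)-e^{-ik}(\mu I)(x-\omega)\big].
\end{equation}
In the nonresonant case $g\mu=0$. The same holds for $m=0$, where $g$ has a double zero. Then also $\mu I=ug\mu=0$, and we take $\tilde I=GI$.

For $m\ge1$, let $\mathcal P$ be the span of the $\delta_{p+i\omega}$ with $0<i<m$. The operator $K$ maps $\mathcal P$ into itself, because $g$ vanishes at $p$ and $p+m\omega$. If $K$ has a nonzero null vector in $\mathcal P$, we take it as $\tilde I$; it is not a multiple of the continuous function $I$. Otherwise $K|_{\mathcal P}$ is invertible. Now $\sum_{0<i<m}I(p+i\omega)\delta_{p+i\omega}$ is a null vector, so $I(p+\omega)=0$. (For $m=1$ this holds because $p+\omega$ is a zero of $g$.) Thus $g(x)I(x+\omega)$ has a double zero at $p$, and the first term in Eq.~\eqref{comm} vanishes. The second is a multiple of $g\,\delta_{p+\omega}\in\mathcal P$. We take $\tilde I=GI-(K|_{\mathcal P})^{-1}K(GI)$.

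Suppose that a solution built from $G$ equals $\gamma I$ for a constant $\gamma$. Then $(G-\gamma)I$ has finite support, so $G=\gamma$ on some open arc where $I\neq0$. Finitely many translates of this arc by multiples of $\omega$ cover the circle. By Eq.~\eqref{cohom}, $G-\gamma$ therefore has finite support. But then Eq.~\eqref{cohom} forces the coefficients of $\delta$ in $\mu$, and those of $\delta'$, to sum to zero along each orbit of the rotation. This is false for our $\mu$.

So $\tilde u=\mathcal D\tilde I/(\lambda\Delta)\in W^{-s}$ satisfies $g\tilde u=\tilde I$, solves Eq.~\eqref{dual}, and is independent of $u$. If no $D_n$ vanished, the Wronskian $\hat u_n\hat{\tilde u}_{n+1}-\hat u_{n+1}\hat{\tilde u}_n$ would be a nonzero constant. It is summable in $n$ by the Cauchy-Schwarz inequality, which is a contradiction.
\end{proof}

\begin{lemma}\label{L2}
Let $u\in W^s$ solve Eq.~\eqref{dual}. If the support of $(\hat u_n)$ is bounded on one side, it is finite.
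\end{lemma}

\begin{proof}
Let $I=gu$. By Eq.~\eqref{red}, the continuous function $\mathrm{Im}[e^{ik}I(x+\omega)\overline{I(x)}]$ is invariant under $x\to x+\omega$. It vanishes at $x_*$, hence everywhere. Choose an orbit $x+\omega\mathbb Z$ that avoids $\pm x_*$. On it, $e^{ikj}I(x+j\omega)$ solves a real second-order recurrence and has zero Wronskian with its complex conjugate. So it is a constant multiple of a real sequence, and the same is true of
\[
e^{ikj}u(x+j\omega)=\sum_n\hat u_ne^{inx}e^{ik_nj}.
\]
This series converges absolutely and its frequencies are distinct modulo $2\pi$. Therefore $\{k_n:\hat u_n\ne0\}$ is invariant under a change of sign. The relation $k_n+k_{n'}\in2\pi\mathbb Z$ fixes $n+n'$, so the support is symmetric about a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose first that $\Delta=0$, say $E+t=-\sigma J$. Equation~\eqref{amp} gives $I_{j+1}=\sigma I_j$. Hence $|I(x)|$ is constant, and it vanishes at $x_*$. So $u=0$ and $b_j=-a_j$, and Eq.~\eqref{first} gives exactly the states in (i).

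Let $\Delta\ne0$. By Lemma~\ref{L1}, $D_{n_0}=0$ for some $n_0$, and Eq.~\eqref{dual} gives $\hat u_{n_0}=0$. The restrictions of $\hat u$ to $n>n_0$ and to $n<n_0$ then solve Eq.~\eqref{dual} separately. Both have finite support by Lemma~\ref{L2}.

Let $n_1+1$ and $n_2-1$ be the extreme points of the support of $\hat u$, and let $M=n_2-n_1\ge2$. Equation~\eqref{dual} at $n_1$ and $n_2$ gives $D_{n_1}=D_{n_2}=0$. Since $\alpha$ is irrational, $k_{n_1}+k_{n_2}\in2\pi\mathbb Z$. Thus, for a sign $\sigma$,
\begin{gather}
e^{ik_{n_1+l}}=\sigma e^{i\pi\alpha(2l-M)},\qquad \kappa=2\sigma tJ\cos\pi\alpha M,\nonumber\\
D_{n_1+l}=-4\sigma tJ\sin(\pi\alpha l)\sin[\pi\alpha(M-l)],\qquad
v_l=\frac2t\Big(1-\frac{\Delta}{D_{n_1+l}}\Big).\label{Dl}
\end{gather}
The remaining equations in \eqref{dual} say that $A_M\beta=0$ for $\beta_l=\hat u_{n_1+l}$. For $M=2$ this requires $v_1=0$, which by Eq.~\eqref{vl} means $\Delta=0$. Hence $M\ge3$.

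Conversely, Eq.~\eqref{cond} gives $|\kappa|<2tJ$ and hence $\Delta\ne0$. A null vector of $A_M$, extended by zero, solves Eq.~\eqref{dual}. It is unique up to a factor because the off-diagonal entries are nonzero.
\end{proof}

The argument for $\Delta\ne0$ uses only Eq.~\eqref{red}. It therefore also shows that, in the unbounded generalized AA chain, every Bloch state with $u\in W^s$ is a finite sum of plane waves.

\begin{proof}[Proof of Corollary~\ref{C1}]
Set $J=1$. Algebraic irrationals are Diophantine, and $z=e^{i\pi\alpha}$ is transcendental by the Gelfond-Schneider theorem~\cite{Baker}. For an inner state,
\[
E^2=t^2+1+\sigma t(z^M+z^{-M}),\qquad
v_l=-\frac2t\,\frac{2\sigma(E+t)+z^{M-2l}+z^{2l-M}}{(z^l-z^{-l})(z^{M-l}-z^{l-M})}.
\]
The product of $\det A_M$ over the two signs of $E$ is a rational function of $z$ with algebraic coefficients. It suffices to show that it is not identically zero. Let $z\to+\infty$. Then $E=O(z^{M/2})$ and all $v_l\to0$.

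For odd $M$, $\det A_M\to\pm1$. For even $M\ge6$, we have $v_1=v_{M-1}\sim-2/(tz^2)$, while the other $v_l$ are $O(z^{-3})$. Hence $\det A_M=\pm\lambda\sum_{l\ \mathrm{odd}}v_l+O(z^{-6})\ne0$ for large $z$. For $M=4$, $\det A_4=\lambda v_1(\lambda^2v_1v_2-2)$. Here $v_1=0$ requires $E=-t-\sigma(z^2+z^{-2})/2$. The square of this expression contains a term $\sigma tz^2$ that is absent from $E^2$, so $v_1\neq0$ for large $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) Such sequences exist because the numbers $\cos\pi\alpha M$ are dense in $[-1,1]$. Along them $\Delta\to0$. By Eq.~\eqref{Dl} and equidistribution, only $o(M)$ indices have $|D_{n_1+l}|\le|\Delta|^{1/2}$. Let $A^0$ be $A_M$ with its diagonal removed. Then $A_M$ differs from $A^0+2\lambda/t$ by a matrix of norm $o(1)$ plus a matrix of rank $o(M)$. The eigenvalues of $A^0$ are $2\cos(\pi l/M)$, so $A_M$ has $(M/\pi)\arccos(\lambda/t)+o(M)$ negative eigenvalues. Its eigenvalues are simple. As $\lambda$ varies, this count therefore changes only at roots of $\det A_M$, and by at most one at each root.

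(b) The case $\Delta=0$ follows from (a), so let $\Delta\ne0$. Take finitely supported unit vectors $\phi$ with $\|(H-E)\phi\|\to0$. Equations~\eqref{amp} and \eqref{red} hold for them up to errors that tend to zero in $\ell^2$. Hence $\|I\|$ is bounded below and $\|KI\|\to0$.

The operator $K$ belongs to the irrational rotation algebra generated by the shift and by multiplication by $e^{ix}$. This algebra is simple~\cite{Davidson}, so $K^*K$ has the same spectrum on $\ell^2(\mathbb Z)$ as on square-integrable envelopes with $k=0$. For each $\eta>0$ there is thus a trigonometric polynomial $y$ with $\|y\|=1$ and $\|Ky\|<\eta$.

Choose an even $M>2\deg y+2$ such that $\kappa'=2tJ\cos\pi\alpha M$ is within $\eta$ of $\kappa$. Let $\mathcal D'$ be $\mathcal D$ with $\kappa'$ in place of $\kappa$, and put $u=\mathcal D'y$. Then $\|gu-\lambda\Delta y\|=O(\eta)$, so $\|u\|$ is bounded below. In Fourier space this reads $\|B\hat u\|=O(\eta)$, where $B$ is the real symmetric matrix on $|n|<M/2$ given by
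\[
B=\frac12A^0+r_2-\frac{r_3}{r_1-\cos n\omega},\qquad
(r_1,r_2,r_3)=\Big(\frac{\kappa'}{2tJ},\frac\lambda t,\frac{\lambda\Delta}{2t^2J}\Big).
\]
So $B$ has an eigenvalue of size $O(\eta)$. Shift $r_2$ by $O(\eta)$, at fixed $r_1$ and $r_3$, to make $B$ singular. Define new parameters by
\[
E'+t'=J\Big(\frac{r_3}{r_2}-r_1\Big),\qquad
t'=\frac{r_2[(E'+t')^2-J^2]}{2Jr_3},\qquad \lambda'=r_2t'.
\]
These formulas invert the map $(E,t,\lambda)\mapsto(\kappa/2tJ,\ \lambda/t,\ \lambda\Delta/2t^2J)$, and they are continuous where $r_2r_3\ne0$. For the new parameters $A_M=2B$ with $\sigma=1$, so Eq.~\eqref{cond} holds. They tend to $(E,t,\lambda)$ as $\eta\to0$.
\end{proof}

\section{Extended states and anomalous critical behavior}\label{S4}

We turn to the eigenstates near an extended state. In this section $\alpha$ is of bounded type, and $N$ is a denominator of its continued fraction. For the golden mean these are the Fibonacci sizes used in Ref.~\cite{Zhang2026}. We assume that, for some $\tau\ge1$ and $c>0$,
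\begin{equation}\label{DC}
\mathrm{dist}(2x_*+m\omega,\,2\pi\mathbb Z)\ge c\,(1+|m|)^{-\tau}\qquad(m\in\mathbb Z).
\end{equation}
By the Borel-Cantelli lemma, almost every ratio $\lambda/t$ satisfies this for all $\tau>1$. The same holds at almost every point of the curves \eqref{M3}, along which $\lambda/t$ is analytic and nonconstant. For algebraic $\alpha$ and algebraic $\lambda/t<1$, Eq.~\eqref{DC} holds with some finite $\tau$ by Baker's lower bound for linear forms in logarithms~\cite{Baker}.

\begin{theorem}\label{T3}
Let $\psi$ be any band edge or inner state, with energy $E_*$. There are $c,C,\varepsilon_0>0$, independent of $N$, such that the following hold for both open and periodic boundary conditions.

(a) Let $\phi$ be a normalized eigenvector of $H_N$ with energy $E$, and put $\ell=\min(N,|E-E_*|^{-1/2})$. Then
\[
\|\phi\|_\infty^2\le C\ell^{-1/\tau}.
\]
Moreover, the overlap of $\phi$ with $\psi$ over any interval of cells is at most $C\ell\|\phi\|_\infty$ in modulus.

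(b) For $0<\varepsilon<\varepsilon_0$ and both signs,
\[
cN\varepsilon^{\tau/(1+\tau)}-C\le n_\pm(\varepsilon)\le CN\varepsilon^{1/2}+C .
\]
\end{theorem}

Taking $\varepsilon=L^{-\zeta}$ and using Eq.~\eqref{Gamma} gives the crossover law.

\begin{corollary}\label{C2}
Suppose that Eq.~\eqref{DC} holds for all $\tau>1$, and let $0<\zeta<2$. On each side of $E_*$ there are $L^{1-\zeta/2+o(1)}$ eigenvalues within distance $L^{-\zeta}$. All of their eigenvectors have $\Gamma_q\ge\zeta/2-o(1)$ for every $q>1$.
\end{corollary}

Letting $\zeta\to2$ slowly, we obtain a diverging number of eigenstates with $\Gamma_q\to1$. Reference~\cite{Zhang2026} observed that the band edge state disappears under open boundary conditions. Corollary~\ref{C2} shows that states of limiting dimension one persist there.

The length $\ell$ has a direct meaning. The proof of (a) shows that, around its maximum, $\phi$ follows a multiple of $\psi$ over at least $c\ell^{1/\tau}$ cells. The overlap bound shows that it cannot do so over more than $C\ell$ cells. Part (b) also shows that the spectrum of $H$ accumulates at $E_*$ from both sides, since cutting two bonds creates at most four eigenvalues in a gap. The inner states are therefore embedded in the multifractal spectrum.

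We now prove Theorem~\ref{T3}. Group the amplitudes of a vector $\phi$ into \emph{dimers} $\Phi_j=(\phi^a_j,\phi^b_{j-1})^T$, so that cell $j$ joins dimer $j$ to dimer $j+1$. On a finite chain $1\le j\le N+1$, with $\phi^b_0$ and $\phi^a_{N+1}$ supplied by the boundary condition. Solutions at energy $E_*$ obey $\Phi_{j+1}=T(x_j)\Phi_j$, where~\cite{Zhang2026}
\begin{equation}
T(x)=\frac1{g(x)}
\begin{pmatrix}
[(E_*^2-t^2)\cos x-2\lambda(E_*+t)]/J&\ \lambda-E_*\cos x\\
E_*\cos x-\lambda&-J\cos x
\end{pmatrix}.
\end{equation}
This matrix has determinant one and simple poles at $\pm x_*$.

Since $v_l=v_{M-l}$, the vector $\beta$ can be taken real with $\beta_{M-l}=\pm\beta_l$. So we may take $\psi$ real, with dimers $\Psi_j=\sigma^j\Psi(x_j)$. Here $\Psi$ is a trigonometric polynomial in $x/2$ with $\Psi(x+2\pi)=\pm\Psi(x)$, and $T(x)\Psi(x)=\sigma\Psi(x+\omega)$. The vector $\Psi(x)$ never vanishes. Indeed, by Eq.~\eqref{DC} each orbit contains at most one pole, so a zero would propagate along a dense half-orbit.

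Let $\Psi^\perp$ be $\Psi/|\Psi|^2$ rotated by $\pi/2$, so that $\det(\Psi,\Psi^\perp)=1$. Then
\begin{equation}
T(x)\Psi^\perp(x)=\sigma\big[\Psi^\perp(x+\omega)+f(x)\Psi(x+\omega)\big].
\end{equation}
The real periodic function $f$ is analytic apart from simple poles at $\pm x_*$. Their residues are nonzero, because $T$ is unbounded there. For any base point $p$ we obtain a second solution $\chi$ at energy $E_*$, with dimers
\begin{equation}\label{second}
X_j=\sigma^j\Psi^\perp(x_j)+S_j\Psi_j,\qquad S_p=0,\quad S_{j+1}-S_j=f(x_j).
\end{equation}
If $(H-E_*)\phi=h$, Green's identity gives
\begin{equation}\label{voc}
\Phi_j=y_j\Psi_j-w_jX_j,\qquad
J(w_{j+1}-w_j)=\langle h,\psi\rangle_j,\qquad
J(y_{j+1}-y_j)=\langle h,\chi\rangle_j .
\end{equation}
Here $w_j=\det(\Phi_j,\Psi_j)$, $y_j=\det(\Phi_j,X_j)$ and $\langle h,\psi\rangle_j=h^a_j\psi^a_j+h^b_j\psi^b_j$.

For small $d>0$, call cell $j$ \emph{$d$-weak} if $x_j$ is within $d$ of $x_*$ or $-x_*$ modulo $2\pi$. Such a cell has $|t_j|\le Cd$. The $d$-weak cells divide the dimers into \emph{segments}. Sums of functions with poles over rotations have been studied in Refs.~\cite{SU,Knill}; we prove the bound that we need.

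\begin{lemma}\label{L3}
(i) A segment has at most $C/d$ dimers. If $p$ lies in it, then $|X_j|\le C/d$ throughout it.

(ii) A segment between two weak cells has at least $cd^{-1/\tau}$ dimers. If $d\ge1/N$, so does every segment of the finite chain.

(iii) The finite chain has at most $CNd+C$ segments.
\end{lemma}

\begin{proof}
For bounded type, any $n$ consecutive phases are $c/n$-separated and $C/n$-dense. This gives (iii) and the length bound in (i).

For the bound on $X_j$, note that $f$ is a bounded function plus a combination of $\cot[(x\mp x_*)/2]$. Consider $n\le C/d$ consecutive cells, none of them weak. Let $\nu(r)$ be the number of their phases in $(x_*,x_*+r]$ minus the number in $[x_*-r,x_*)$. Then
\[
\sum_j\cot\frac{x_j-x_*}2=\int_d^\pi\frac{\nu(r)\,dr}{2\sin^2(r/2)}.
\]
The Denjoy-Koksma inequality~\cite{Herman} states that the sum of a zero-mean function over a block of consecutive phases, whose length is a continued fraction denominator, is at most its total variation. Each such block thus contributes at most $4$ to $|\nu(r)|$. Repeatedly remove the longest such block. Each removal shortens the remainder by at least a fixed factor. After $C\ln(2+nr)$ removals at most $1/r$ cells remain, and by separation they contribute $O(1)$. Hence $|\nu(r)|\le C\ln(2+r/d)$, and the integral is $O(1/d)$. The pole $-x_*$ is treated in the same way, so $|S_j|\le C/d$.

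For (ii), let a segment between two weak cells have $m$ dimers. Then $m\omega$ is within $2d$ of $0$ or of $\pm2x_*$. For the first segment of the finite chain, $m\omega$ is within $d$ of $\pm x_*$. For the last one, $(m-1)\omega$ is within $Cd$ of $\pm x_*$, because $\|N\alpha\|_{\mathbb Z}\le1/N\le d$. After doubling the last two relations, bounded type and Eq.~\eqref{DC} give $m\ge cd^{-1/\tau}$ in every case. If there is no weak cell, the only segment has $N+1>1/d$ dimers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
Rescale $\phi$ so that $\|\phi\|_\infty=1$, and use Eq.~\eqref{voc} with $h=(E-E_*)\phi$. Note that $|E-E_*|\le\ell^{-2}$. We claim that
\begin{equation}\label{wbound}
|w_j|\le C/\ell\qquad\text{for all }j.
\end{equation}
This is trivial for bounded $\ell$. Otherwise each $j$ is within distance $\ell$ of a $C/\ell$-weak cell $i$ of the chain. Green's identity at the $a$ site of that cell gives
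\[
Jw_i=t_i(\phi^b_i\psi^a_i-\phi^a_i\psi^b_i)-(E-E_*)\phi^a_i\psi^a_i=O(1/\ell).
\]
Since $w$ changes by $O(\ell^{-2})$ per cell, Eq.~\eqref{wbound} follows.

For $\ell<N$, the overlap over cells $j_1,\dots,j_2$ equals $J(w_{j_2+1}-w_{j_1})/(E-E_*)=O(\ell)$. For $\ell=N$ the overlap bound is trivial.

For the bound on $\|\phi\|_\infty$ we may assume that $\ell$ is large. Choose $p$ with $|\Phi_p|\ge1$ as the base point, and put $d=R/\ell$ with a constant $R\ge1$. On the segment containing $p$, Lemma~\ref{L3}(i) gives
\[
|w_jX_j|\le\frac C{\ell d}=\frac CR,\qquad |y_j-y_p|\le\frac C{\ell^2d^2}=\frac C{R^2}.
\]
So $\Phi_j=y_p\Psi_j+O(1/R)$ there. Recall that $|\Psi|$ is bounded above and below. For a large fixed $R$ we get $|y_p|\ge c$, and then $|\Phi_j|\ge c$ on the whole segment. By Lemma~\ref{L3}(ii), $\|\phi\|^2\ge\frac12\sum_j|\Phi_j|^2\ge c\ell^{1/\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
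\emph{Upper bound.} Let $\phi$ lie in the span of the eigenvectors with $|E-E_*|<\varepsilon$. Then $h=(H_N-E_*)\phi$ satisfies $\|h\|\le\varepsilon\|\phi\|$. Suppose that $\Phi$ vanishes at the first dimer of every segment. Take that dimer as the base point. Equation~\eqref{voc} and Lemma~\ref{L3}(i) give
\[
|\Phi_j|\le Cd^{-1}\sum|h|\le Cd^{-3/2}\Big(\sum|h|^2\Big)^{1/2},
\]
where the sums run over the cells inside the segment. Squaring and summing over $j$ gives $\|\phi\|\le Cd^{-2}\varepsilon\|\phi\|$. If $d$ is a large multiple of $\varepsilon^{1/2}$, then $\phi=0$. So the dimension of the span is at most twice the number of segments, and Lemma~\ref{L3}(iii) gives the bound.

\emph{Lower bound.} We treat $n_+$; for $n_-$ reverse the signs of $f(x_p)$ and $\langle\phi,h\rangle$ below. The number $n_+(\varepsilon)$ is the largest dimension of a subspace on which the form
\[
Q(\phi)=\langle\phi,h\rangle-\varepsilon^{-1}\|h\|^2,\qquad h=(H_N-E_*)\phi,
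\]
is positive definite. We construct such a subspace.

By Lemma~\ref{L3}(ii), choose $m=\lfloor cd^{-1/\tau}\rfloor$ so that distinct $d$-weak cells are more than $2m+1$ apart. Let $\eta$ be a small constant. Select the cells $p\in(m,N-m]$ whose phase is within $\eta d$ of $x_*$, on the side where $f>0$. There are at least $c\eta Nd-C$ of them, and each has $f(x_p)\ge c/(\eta d)$.

For each selected $p$, define $h^{(p)}=\psi/Z_-$ on cells $p-m,\dots,p-1$, and $h^{(p)}=-\psi/Z_+$ on cells $p+1,\dots,p+m$. It is zero elsewhere. Here $Z_\pm$ are the sums of $\langle\psi,\psi\rangle_j$ over the respective cells, so they are of order $m$. Thus
\[
\langle h^{(p)},\psi\rangle=0,\qquad\sum|h^{(p)}|\le C,\qquad\|h^{(p)}\|^2\le Cd^{1/\tau}.
\]
Let $\phi^{(p)}$ solve $(H-E_*)\phi^{(p)}=h^{(p)}$ on the infinite chain, with $\Phi_j=0$ for $j\le p-m$. Use $p$ as the base point. For $p-m\le j\le p$ we have $X_j=O(1/d)$, so Eq.~\eqref{voc} gives $y_j=O(1/d)$, $\Phi_j=O(1/d)$ and $w_p=1/J$. For $p<j\le p+m+1$ we have $X_j=f(x_p)\Psi_j+O(1/d)$. Therefore
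\[
y_j=f(x_p)\Big(w_j-\frac1J\Big)+O(1/d),\qquad \Phi_j=-\frac{f(x_p)}J\Psi_j+O(1/d).
\]
The error constants do not depend on $\eta$. For a small fixed $\eta$ it follows that
\[
\langle\phi^{(p)},h^{(p)}\rangle=f(x_p)/J+O(1/d)\ge1/d .
\]

For $j>p+m$ we have $w_j=0$, so $\phi^{(p)}$ is a multiple of $\psi$ there. Hence $\langle\phi^{(p)},h^{(p')}\rangle=0$ for $p\ne p'$. The $h^{(p)}$ also have disjoint supports. Every combination of the $\phi^{(p)}$ has $\Phi_1=0$, and one linear condition makes $\Phi_{N+1}=0$. Such combinations satisfy either boundary condition, and on them
\[
Q\Big(\sum_p\gamma_p\phi^{(p)}\Big)\ge\sum_p|\gamma_p|^2\big(d^{-1}-C\varepsilon^{-1}d^{1/\tau}\big).
\]
This is positive definite when $d$ is a small multiple of $\varepsilon^{\tau/(1+\tau)}$, which proves the lower bound.
\end{proof}

\section{Conclusion}\label{S5}

We have determined all Bloch states of the generalized SSH model in the presence of both UP and IDZs. Besides the two band edge states of Ref.~\cite{Zhang2026}, there is an infinite hierarchy of finite plane-wave sums inside the multifractal phase. They are absent for algebraic parameters, yet they accumulate at every point of the multifractal spectrum when the couplings are varied. Near each extended state, and for typical coupling ratios, the crossover length and the integrated density of states are governed by the exponent $1/2$.

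Two questions remain open. The classification does not exclude extended states with rougher envelopes or without Bloch form. Also, Corollary~\ref{C2} bounds the fractal dimensions only from below, so it does not give their values at a fixed energy away from $E_*$.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{Abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{AA} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{GPD} S. Ganeshan, J. H. Pixley, and S. Das Sarma, Phys. Rev. Lett. \textbf{114}, 146601 (2015).
\bibitem{Liu} T. Liu, X. Xia, S. Longhi, and L. Sanchez-Palencia, SciPost Phys. \textbf{12}, 027 (2022).
\bibitem{ZhangZhang} Y.-C. Zhang and Y.-Y. Zhang, Phys. Rev. B \textbf{105}, 174206 (2022).
\bibitem{Zhou} X.-C. Zhou, Y. Wang, T.-F. J. Poon, Q. Zhou, and X.-J. Liu, Phys. Rev. Lett. \textbf{131}, 176401 (2023).
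\bibitem{SimonSpencer} B. Simon and T. Spencer, Commun. Math. Phys. \textbf{125}, 113 (1989).
\bibitem{Zhang2025} J.-M. Zhang \emph{et al.}, Emergent extended states in an unbounded quasiperiodic lattice, arXiv:2502.13503.
\bibitem{Chen} Y.-Y. Chen, J.-M. Zhang, and Z. Li, Hidden unbounded potential and re-entrant multifractalization in a generalized Su-Schrieffer-Heeger model, arXiv:2608.17899.
\bibitem{Zhang2026} J.-M. Zhang, Isolated extended states and anomalous critical behavior in the generalized SSH model, arXiv:2604.01649.
\bibitem{WZ} P. B. Wiegmann and A. V. Zabrodin, Algebraization of difference eigenvalue equations related to $U_q(sl_2)$, arXiv:cond-mat/9501129.
\bibitem{Takemura} K. Takemura, On $q$-deformations of the Heun equation, arXiv:1712.09564; K. Kojima, T. Sato, and K. Takemura, Polynomial solutions of $q$-Heun equation and ultradiscrete limit, arXiv:1809.01428.
\bibitem{AJM} A. Avila, S. Jitomirskaya, and C. A. Marx, Invent. Math. \textbf{210}, 283 (2017).
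\bibitem{Puig} J. Puig, Commun. Math. Phys. \textbf{244}, 297 (2004).
\bibitem{Dunlap} D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. \textbf{65}, 88 (1990).
\bibitem{JSS} S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math. Phys. \textbf{233}, 27 (2003).
\bibitem{Hu} H.-T. Hu \emph{et al.}, Phys. Rev. Lett. \textbf{134}, 246301 (2025).
\bibitem{Baker} A. Baker, \emph{Transcendental Number Theory} (Cambridge University Press, 1975), Chaps. 2 and 3.
\bibitem{Davidson} K. R. Davidson, \emph{$C^*$-Algebras by Example} (American Mathematical Society, 1996), Chap. VI.
\bibitem{SU} Ya. G. Sinai and C. Ulcigrai, A limit theorem for Birkhoff sums of non-integrable functions over rotations, arXiv:0710.1287.
\bibitem{Knill} O. Knill, Selfsimilarity in the Birkhoff sum of the cotangent function, arXiv:1206.5458.
\bibitem{Herman} M. R. Herman, Publ. Math. IH\'ES \textbf{49}, 5 (1979).
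\end{thebibliography}

\end{document}
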